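\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{coroN}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{exem}[prop]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Frat}{\mathrm{Frat}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Sh}{\mathrm{Sh}}

\title[Unipotent extensions with the fewest tame primes]{Unipotent extensions with the fewest tame primes and the limits of strong Massey vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
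\subjclass[2020]{11R32, 11R34, 12F12, 55S30}
\keywords{Restricted ramification and splitting, unipotent representations, minimal ramification, Massey products}

\begin{document}

\begin{abstract}
Let $G_S^T$ be the Galois group of the maximal pro-$p$ extension of a number field that is unramified outside $S$ and split at $T$, and let $d$ be the $p^m$-rank of its abelianization. We show, without any hypothesis, that the least number of tame primes to be added to $S$ in order to obtain the quotient $\U_{n+1}(\Z/p^m)$ is exactly $n-d$ for $n\geq 2d-1$. This range is optimal in general, and we enlarge it in the absence of $p$-th roots of unity. In particular, the unipotent quotients found by Hamza, Lim and Maire exist without their freeness hypothesis and without the conjectures of Gras and Leopoldt. We also prove two converses to their theorem on the strong Massey vanishing property.
\end{abstract}

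\maketitle

\section*{Introduction}

\subsection*{Context}
Fix a prime $p$. Every finite $p$-group is a Galois group over every number field, but the amount of ramification that this requires is poorly understood. For the group $\U_{n+1}(\Z/p^m)$ of upper unitriangular matrices of size $n+1$, we ask:

\begin{center}
\emph{Given the ramification already allowed, how many more primes are needed?}
\end{center}

These groups matter because of their link with Massey products, due to Dwyer \cite{Dwyer}. Min\'a\v{c} and T\^an \cite{MT} initiated the study of the vanishing of Massey products of all lengths in absolute Galois groups, and Harpaz and Wittenberg \cite{HW} proved that over number fields every defined product vanishes. Maire, Min\'a\v{c}, Ramakrishna and T\^an \cite{MMRT} obtained the strong Massey vanishing property for number fields not containing $\zeta_p$. Under restricted ramification, on the other hand, Massey products need not vanish, by work of Morishita \cite{Morishita} and Vogel \cite{Vogel}.

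Let $K$ be a number field of signature $(r_1,r_2)$, let $S_p$ be its set of $p$-adic primes, and let $S,T$ be disjoint finite sets of finite primes. Write $G_S^T$ for the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $S$ and totally split at $T$, and put
$$r=\sum_{v\in S\cap S_p}[K_v:\Q_p]-(r_1+r_2-1+|T|).$$
A prime $\q$ is \emph{tame} if $\Nm\q\equiv1\pmod p$. A set of primes outside $S\cup T$ is \emph{primitive} if its Frobenius elements are linearly independent in $G_S^T/\Frat(G_S^T)$.

Hamza, Lim and Maire \cite[Theorem A and \S2.5]{HLM} assume that $G_S^{T,ab}\simeq\Z_p^r$, which forces $G_S^T$ to be free. They prove that $G_{S\cup N}^T$ then has the strong Massey vanishing property for every primitive set $N$ of tame primes. For $|N|=r\geq2$ they deduce a surjection onto $\U_{2r+1}(\F_p)$. Under the conjectures of Gras and Leopoldt, for $r_2\geq 2$ and $p$ large, they also obtain $G_{S_p\cup N}\twoheadrightarrow\U_{2r_2+2}(\Z/p^m)$ with $|N|=r_2$ \cite[Theorem B]{HLM}.

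The closest unconditional result comes from the minimal ramification problem. The work of Kisilevsky and Sonn \cite{KS}, completed by Neftin \cite{Neftin}, realizes $\U_{n+1}(\Z/p^m)$ over $K$ with $n$ tame primes. It draws no benefit from $S$, and so uses twice as many tame primes as \cite{HLM} for $\U_{2r+1}$.

\subsection*{Results}
For $n,m\geq1$, let $\nu(n,m)$ be the least size of a set $N$ of tame primes outside $S\cup T$ such that $G_{S\cup N}^T$ surjects onto $\U_{n+1}(\Z/p^m)$. Let $d_m$ be the largest integer such that $G_S^T$ surjects onto $(\Z/p^m)^{d_m}$. Class field theory gives $d_m\geq r$.

\begin{theoremA}\label{A}
For all $K$, $p$, $S$, $T$, $m$ and $n$,
$$\max(n-d_m,\,0)\ \leq\ \nu(n,m)\ \leq\ \max(n-d_m,\,\lfloor n/2\rfloor).$$
In particular $\nu(n,m)=n-d_m$ whenever $n\geq2d_m-1$. Neither bound can be improved:
\begin{enumerate}
\item[$(i)$] if $G_S^T$ is free, the lower bound is an equality for all $n$ and $m$;
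\item[$(ii)$] for $K=\Q$, every $d\geq1$ and every $p>4^d$, there are $S$ and $T$ with $d_1=d$ for which the upper bound is an equality for $m=1$ and all $n$.
\end{enumerate}
\end{theoremA}

All the sets $N$ that we construct can be chosen to avoid a given finite set of primes. Taking $n=2r$ and $n=2r-1$, and enlarging $N$ if necessary, we get the following.

\begin{coroN}
Let $p$ and $m$ be arbitrary. If $r\geq1$, there are infinitely many sets $N$ of $r$ tame primes such that $G_{S\cup N}^T\twoheadrightarrow\U_{2r+1}(\Z/p^m)$. If $r_2\geq1$, there are infinitely many sets $N$ of $r_2$ tame primes such that $G_{S_p\cup N}\twoheadrightarrow\U_{2r_2+2}(\Z/p^m)$.
\end{coroN}

Thus the surjection in \cite[Theorem A]{HLM} exists with no hypothesis on $G_S^{T,ab}$, and over every $\Z/p^m$. Moreover \cite[Theorem B]{HLM} holds unconditionally and for all $p$, and the unipotent extensions predicted in \cite[Heuristic 2]{HLM} exist.

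The examples in $(ii)$ come from local obstructions at $S$. These disappear under the condition
\begin{equation}\tag{H}
\zeta_p\notin K,\quad\text{and}\quad \zeta_p\notin K_v\ \text{ for all }v\in S,
\end{equation}
which holds for instance when $S\subseteq S_p$ and $p$ is odd and unramified in $K$. The group $G_S^T$ may still have many relations, but far fewer primes are then needed.

\begin{theoremA}\label{B}
Assume {\rm(H)}.
\begin{enumerate}
\item[$(i)$] We have $\nu(n,m)\leq\max(n-d_m,\lfloor\log_2n\rfloor)$. Hence $\nu(n,m)=n-d_m$ whenever $n-\lfloor\log_2n\rfloor\geq d_m$.
\item[$(ii)$] We have $\nu(n,1)\leq\max(n-r,1)$ for all $n$.
\item[$(iii)$] Let $n\geq3$, and let $\chi_1,\dots,\chi_n\in H^1(G_S^T,\F_p)$ be linearly independent, with $\chi_i\cup\chi_{i+1}=0$ for $i<n$. Then $\langle\chi_1,\dots,\chi_n\rangle$ vanishes on $G_{S\cup N}^T$ for some set $N$ of $\lfloor\log_2(n-1)\rfloor$ tame primes.
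\end{enumerate}
\end{theoremA}

Part $(ii)$ gives, for every $n>r$, the bound that one would get if $G_S^T$ were free of rank $r$. For the strong Massey vanishing property, in contrast, neither the primitivity nor the torsion-freeness assumed in \cite{HLM} can be dropped.

\begin{theoremA}\label{C}
Let $p$ be odd and $r\geq1$.
\begin{enumerate}
\item[$(i)$] Assume that $G_S^{T,ab}\simeq\Z_p^r$. A finite set $N$ of tame primes outside $S\cup T$ is primitive if and only if $G_{S\cup N'}^T$ has the strong Massey vanishing property for every $N'\subseteq N$.
\item[$(ii)$] Assume {\rm(H)}. If $G_S^{T,ab}$ has nontrivial torsion, there are infinitely many primitive sets $N$ of tame primes for which $G_{S\cup N}^T$ does not have the strong Massey vanishing property.
\end{enumerate}
\end{theoremA}

Two questions are left open. Under (H), we do not determine $\nu(n,m)$ in general when $n-d_m<\lfloor\log_2n\rfloor$. We also do not classify the individual sets $N$ for which $G_{S\cup N}^T$ has the strong Massey vanishing property; Proposition \ref{onerelation} is what we can prove for a single set.

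The first section is group-theoretic, and the second contains the arithmetic. The upper bound in Theorem \ref{A} uses the wreath product step of Kisilevsky and Sonn, started from an abelian quotient of $G_S^T$ placed on alternate entries of the superdiagonal. Theorem \ref{B} requires nonsplit embedding problems, in which a single prime removes many obstructions at once. Theorem \ref{C} rests on a computation with regular unipotent matrices.

\subsection*{Notations}
Cohomology has coefficients in $\F_p$ unless others are shown, and $X^\vee$ is the Pontryagin dual of $X$.

$\bullet$ Put $R=\Z/p^m$ and $\U_{n+1}=\U_{n+1}(\F_p)$. Rows and columns are numbered from $0$ to $n$. For $a<b$, the elementary unipotent matrix with entry $1$ at $(a,b)$ is $u_{a,b}$. Two such matrices $u_{a,b}$, $u_{a',b'}$ commute unless $b=a'$ or $a=b'$, and $[u_{a,b},u_{b,c}]=u_{a,c}$.

$\bullet$ Let $\n_k$ be the set of matrices whose $(a,b)$-entry is zero whenever $b-a<k$. For $U=\U_{n+1}(R)$, put $U^{(k)}=1+\n_k$.

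$\bullet$ For a pro-$p$ group $G$ and $\chi_1,\dots,\chi_n\in H^1(G)$, we say that $\langle\chi_1,\dots,\chi_n\rangle$ \emph{vanishes} if there is a homomorphism $\rho:G\to\U_{n+1}$ with $\rho_{i-1,i}=\chi_i$ for all $i$. Such a $\rho$ is onto when the $\chi_i$ are linearly independent. The group $G$ has the \emph{strong Massey vanishing property} if, for all $n$, this product vanishes as soon as $\chi_i\cup\chi_{i+1}=0$ for all $i<n$. For $n=2$ this is automatic.

\section{Group Theory}

\subsection{Block subgroups}
Let $U=\U_{n+1}(R)$. For $J\subseteq\{1,\dots,n\}$, let $U_J$ be the block diagonal subgroup generated by the $u_{j-1,j}$ with $j\in J$.

\begin{lemm}\label{block}
If $i\notin J$, then $U_{J\cup\{i\}}=M\rtimes U_J$ for a cyclic $R[U_J]$-module $M$.
\end{lemm}

\begin{proof}
Let $I$ and $I'$ be the index sets of the blocks of $U_J$ that contain $i-1$ and $i$. The $u_{a,b}$ with $(a,b)\in I\times I'$ generate an abelian normal complement $M\simeq R^{I\times I'}$ of $U_J$ in $U_{J\cup\{i\}}$. Each of them arises from $u_{i-1,i}$ by taking commutators with $u_{a,i-1}$ (if $a<i-1$) and with $u_{i,b}$ (if $b>i$).
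\end{proof}

\subsection{A dyadic normal series}
Many pairs of blocks can be merged simultaneously while the kernel remains a cyclic module.

\begin{prop}\label{dyadic}
Let $\epsilon\in\{0,1\}$, $n>\epsilon$ and $\ell=\lfloor\log_2(n-\epsilon)\rfloor$. There are normal subgroups $W_1\supseteq\dots\supseteq W_{\ell+1}=1$ of $U$ and elements $y_k\in W_k$ such that, for $1\leq k\leq\ell$:
\begin{enumerate}
\item[$(a)$] $W_k/W_{k+1}$ is abelian, and is generated by $y_k$ as a $U$-module;
\item[$(b)$] every class in $W_k/W_{k+1}$ has a representative that commutes with $y_k$.
\end{enumerate}
If $\epsilon=0$, then $U/W_1\simeq R^{n-\ell}$. If $\epsilon=1$, then $U^{(3)}\subseteq W_1\subseteq U^{(2)}$.
\end{prop}

\begin{proof}
For $1\leq i\leq n-\epsilon$, put $z_i=u_{i-1,i+\epsilon}$. Let $C_i$ be generated by the $u_{a,b}\neq z_i$ with $a<i$ and $b\geq i+\epsilon$. This is an abelian normal subgroup of $U$, and $z_i$ is central modulo $C_i$. Let $D_k$ be the set of those $i$ that have $2$-adic valuation $k$. It is nonempty for $1\leq k\leq\ell$, and its elements are at distance at least $2^{k+1}\geq4$ from each other. So the $z_i$ with $i\in D_k$ commute. Define
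$$y_k=\prod_{i\in D_k}z_i,\qquad W_k=\langle\, y_j,\ C_i\ :\ k\leq j\leq\ell,\ i\in D_j\,\rangle .$$
Each $W_k$ is normal, since $y_j$ is central modulo $\prod_{i\in D_j}C_i$.

Let $i\in D_k$ and $u_{a,b}\in C_i$. If $a<i-2^k$, then $u_{a,b}\in C_{i-2^k}$. If $b\geq i+2^k+\epsilon$, then $u_{a,b}\in C_{i+2^k}$. In both cases $u_{a,b}\in W_{k+1}$. In the remaining case $i-2^k\leq a<i\leq b\leq i+2^k$. Then $b\neq i'-1$ and $a\neq i'+\epsilon$ for all $i'\in D_k$, so $u_{a,b}$ commutes with $y_k$. Thus $W_k/W_{k+1}$ is generated by classes of elements that commute with $y_k$, which proves $(b)$.

For $i<i'$ in $D_k$ we have $[C_i,C_{i'}]\subseteq C_i\cap C_{i'}\subseteq C_{i+2^k}\subseteq W_{k+1}$. Together with $(b)$, this shows that $W_k/W_{k+1}$ is abelian. For $i\in D_k$, the matrices $u_{i-2,i-1}$ and $u_{i+\epsilon,i+\epsilon+1}$ commute with every factor of $y_k$ other than $z_i$. Hence
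$$[u_{i-2,i-1},y_k]=u_{i-2,i+\epsilon},\qquad [y_k,u_{i+\epsilon,i+\epsilon+1}]=u_{i-1,i+\epsilon+1},$$
where the second identity is omitted if $i+\epsilon=n$. These elements generate $C_i$ as a normal subgroup, and $(a)$ follows.

Finally, if $b-a\geq2+\epsilon$, there is an even $i$ with $a<i\leq b-\epsilon$, and then $u_{a,b}\in C_i$. So $U^{(2+\epsilon)}\subseteq W_1\subseteq U^{(1+\epsilon)}$. For $\epsilon=0$, the group $U/W_1$ is the quotient of $R^n$ by the indicator vectors of the $\ell$ disjoint nonempty sets $D_k$.
\end{proof}

\subsection{Liftings}
The next two lemmas will give Theorem \ref{B}$(ii)$.

\begin{lemm}\label{lifting}
Let $\G\to G$ be a morphism of pro-$p$ groups such that $H^1(G)\to H^1(\G)$ is onto. Let $X$ be the kernel of this map, and let $Y$ be the kernel of $H^2(G)\to H^2(\G)$. Let $\chi_1,\dots,\chi_n\in H^1(G)$ satisfy $\chi_i\cup\chi_{i+1}=0$ for $i<n$, and $\chi_i\cup X=Y$ for $i\leq n-2$. If $\langle\chi_1,\dots,\chi_n\rangle$ vanishes on $\G$, then it vanishes on $G$.
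\end{lemm}

\begin{proof}
Put $U=\U_{n+1}$ and fix $\lambda:\G\to U$ with superdiagonal $(\chi_i)$. By induction on $k$ we construct $\rho:G\to U/U^{(k+1)}$ that has superdiagonal $(\chi_i)$ and agrees with $\lambda$ on $\G$. The case $k=1$ is clear.

The obstruction to lifting $\rho$ to $U/U^{(k+2)}$ is the family of classes
$$o_a=\Big[\sum_{a<c<a+k+1}\rho_{a,c}\cup\rho_{c,a+k+1}\Big]\in H^2(G),\qquad 0\leq a<n-k.$$
They lie in $Y$, because $\lambda$ provides a lift on $\G$. For $k=1$ they are zero by assumption. For $k\geq2$, we may add any $\xi_a\in X$ to the entry $\rho_{a,a+k}$, for $0\leq a\leq n-k$. This changes $o_a$ by $\chi_{a+1}\cup\xi_{a+1}+\xi_a\cup\chi_{a+k+1}$. Since $a+1\leq n-2$, we can take $\xi_0=0$ and choose $\xi_1,\xi_2,\dots$ in turn so that every $o_a$ becomes zero.

On $\G$, the resulting lift differs from $\lambda$ by characters placed in the new entries. We extend these characters to $G$ and subtract them.
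\end{proof}

\begin{lemm}\label{walk}
Let $p$ be odd. Let $X$ and $Y$ be finite $\F_p$-vector spaces with $e=\dim X-\dim Y\geq2$, and let $\beta:X\times X\to Y$ be bilinear and alternating. For $A\in\Hom(X,Y)$ and $\eta\in X$, put $A_\eta=A+\beta(\eta,\cdot)$. There exist $A$ and affinely independent points $\eta_1,\dots,\eta_e\in X$ such that every $A_{\eta_i}$ is onto and $A_{\eta_i}(\eta_{i+1}-\eta_i)=0$ for $i<e$.
\end{lemm}

\begin{proof}
Put $t=\dim Y$. Given $A$, join two distinct points $\eta,\eta'\in X$ if $A_\eta(\eta'-\eta)=0$ and both $A_\eta$ and $A_{\eta'}$ are onto. This relation is symmetric, because $A_\eta$ and $A_{\eta'}$ agree on $\eta'-\eta$.

Choose $A$ uniformly at random. For fixed $\eta\neq\eta'$, the equation $A_\eta(\eta'-\eta)=0$ holds with probability $p^{-t}$. Conditionally on it, each of $A_\eta$ and $A_{\eta'}$ is uniformly distributed in $\Hom(X/\langle\eta'-\eta\rangle,Y)$. Summing over the hyperplanes of $Y$, each fails to be onto with probability at most
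$$\frac{p^t-1}{p-1}\,p^{-(t+e-1)}\leq\frac16 .$$
The expected average degree of the graph is therefore at least $\frac23(p^{t+e}-1)p^{-t}\geq2p^{e-2}$. Fix an $A$ whose graph has at least $p^{e-2}|X|$ edges.

Delete vertices of degree less than $p^{e-2}$, one at a time, for as long as possible. This removes fewer than $p^{e-2}|X|$ edges, so it leaves a nonempty subgraph in which all degrees are at least $p^{e-2}$. Take $\eta_1$ in this subgraph. If $\eta_1,\dots,\eta_i$ have been chosen and $i<e$, their affine span has at most $p^{e-2}$ points, including $\eta_i$. So $\eta_i$ has a neighbour $\eta_{i+1}$ in the subgraph outside this span.
\end{proof}

\subsection{Obstructions to the strong Massey vanishing property}
The first obstruction is a well-known consequence of the Magnus expansion; compare \cite{Vogel}.

\begin{lemm}\label{zerocup}
Let $G$ be a finitely generated pro-$p$ group whose cup product $H^1(G)\times H^1(G)\to H^2(G)$ is zero. If $G$ has the strong Massey vanishing property, then $G$ is free.
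\end{lemm}

\begin{proof}
Let $w\neq1$ be a relation in a minimal presentation on $x_1,\dots,x_d$. Let $X_{i_1}\cdots X_{i_k}$ be a monomial of least positive degree in its Magnus expansion; then $k\geq2$. Let $\chi_j$ be the character dual to $x_{i_j}$. Any morphism from the free group to $\U_{k+1}$ with superdiagonal $(\chi_j)$ sends $w$ to a matrix with nonzero $(0,k)$-entry. So $\langle\chi_1,\dots,\chi_k\rangle$ does not vanish on $G$.
\end{proof}

The second obstruction comes from the tame relation $\sigma\tau\sigma^{-1}=\tau^q$. Quadrelli \cite{Quadrelli} showed that such relations can produce nonvanishing Massey products in oriented right-angled Artin pro-$p$ groups. We need a criterion in which the remaining relations are known only to first order.

\begin{prop}\label{criterion}
Let $p$ be odd, and let $G$ be a pro-$p$ group generated by $x_1,\dots,x_e$ and $x'_1,\dots,x'_s$, where $s\leq e$. For $j\leq s$, suppose that $(x_j,x'_j)$ is $(\tau_j,\sigma_j)$ or $(\sigma_j,\tau_j)$, where $\sigma_j\tau_j\sigma_j^{-1}=\tau_j^{q_j}$ for an integer $q_j>1$ congruent to $1$ modulo $p$. Let $E\subseteq H^1(G)$ be the space of characters that kill all the $x'_j$. Assume that:
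\begin{enumerate}
\item[$(a)$] $x_1,\dots,x_e$ form a basis of $E^\vee$, and $E\cup E=0$;
\item[$(b)$] $\prod_j(x'_j)^{w_j}\in\Frat(G)$ for certain integers $w_j$;
\item[$(c)$] for some $j$ with $v_p(q_j-1)$ minimal, we have $x_j=\tau_j$ and $p\nmid w_j$.
\end{enumerate}
Then $G$ does not have the strong Massey vanishing property.
\end{prop}

\begin{proof}
Let $P$ be the largest power of $p$ that divides all the $q_j-1$. Define $c_j\in\F_p$ as the class of $(q_j-1)/P$ if $x_j=\tau_j$, and as $0$ otherwise. By $(c)$, some $w_jc_j$ is nonzero.

Let $\Omega$ be the set of $\chi\in E$ with $\chi(x_j)\neq0$ for all $j\leq s$. Since $p$ is odd, $\Omega$ spans $E$. Take a word in the alphabet $\Omega$, of length prime to $p$, that contains every word of length $P-1$ as a block of consecutive letters. Write it twice, and call the result $\chi_1,\dots,\chi_n$. Every word of length $P-1$ then occurs at two positions that are distinct modulo $p$.

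We have $\chi_i\cup\chi_{i+1}=0$ by $(a)$. Suppose that $\rho:G\to\U_{n+1}$ has superdiagonal $(\chi_i)$. Put $X_j=\rho(x_j)-1$, $Z_j=\rho(x'_j)-1$ and $h=\mathrm{diag}(0,-1,\dots,-n)$.

\smallskip
\emph{Step 1. For $j\leq s$ there is a polynomial $f_j$ without constant term such that}
\begin{equation}\label{Z}
Z_j\equiv f_j(X_j)+c_j\,hX_j^{P-1}\pmod{\n_P}.
\end{equation}
We drop the index $j$. If $x=\tau$, then $(1+X)^q\equiv1+X+cX^P$ modulo $\n_{P+1}$. If $x=\sigma$, then $Z\in\n_2$, and so $(1+Z)^q\equiv1+Z$ modulo $\n_{P+1}$. In both cases the relation gives $ZX-XZ\equiv cX^P$ modulo $\n_{P+1}$. Since $hX-Xh\equiv X$ modulo $\n_2$, the matrix $Z-chX^{P-1}$ commutes with $X$ modulo $\n_{P+1}$.

No superdiagonal entry of $X$ is zero. So if $V\in\n_k$ commutes with $X$ modulo $\n_{k+2}$, each entry $V_{a,a+k}$ determines the next one, and $V$ is a multiple of $X^k$ modulo $\n_{k+1}$. Applying this for $k=1,\dots,P-1$, and subtracting a multiple of $X^k$ each time, we obtain \eqref{Z}.

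\smallskip
\emph{Step 2. A polynomial identity.} Let $\mathcal A$ be the nonunital algebra generated by the $X_j$ and the $Z_j$. The map $g\mapsto\rho(g)-1$ induces a homomorphism $G\to\mathcal A/\mathcal A^2$. So $(b)$ gives $\sum w_jZ_j\in\mathcal A^2$. Now substitute \eqref{Z}. The terms $hX_j^{P-1}$ lie in $\n_{P-1}$, so modulo $\n_P$ they disappear from every product of two or more generators. Hence
\begin{equation}\label{identity}
h\sum_{j\leq s}w_jc_jX_j^{P-1}\equiv\sum_{k=1}^{P-1}\Phi_k(X_1,\dots,X_e)\pmod{\n_P},
\end{equation}
where $\Phi_k$ is a homogeneous noncommutative polynomial of degree $k$.

\smallskip
\emph{Step 3. Comparison of entries.} Using the basis $(x_j)$ of $E^\vee$, view $\Phi_k$ as a $k$-linear form on $E$. The $(a,a+k)$-entry of $\Phi_k(X_1,\dots,X_e)$ is then $\Phi_k(\chi_{a+1},\dots,\chi_{a+k})$. The left side of \eqref{identity} lies in $\n_{P-1}$, all words of length $k\leq P-1$ occur, and $\Omega$ spans $E$. By induction, $\Phi_k=0$ for $k<P-1$.

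Put $\Theta=\sum w_jc_j\,x_j^{\otimes(P-1)}$, which is a nonzero multilinear form on $E$. The $(a,a+P-1)$-entry of \eqref{identity} now reads
$$-a\,\Theta(\chi_{a+1},\dots,\chi_{a+P-1})=\Phi_{P-1}(\chi_{a+1},\dots,\chi_{a+P-1}).$$
Each word of length $P-1$ occurs for two values of $a$ that are distinct modulo $p$. So $\Theta$ vanishes on $\Omega^{P-1}$, and $\Theta=0$. This is a contradiction.
\end{proof}

\section{Arithmetic applications}

\subsection{Notations}
We keep $K$, $S$, $T$ and $r$ as in the introduction. Below, $S'\supseteq S$ is a finite set of finite primes disjoint from $T$. When $p=2$, one may either allow or forbid ramification at the real places; the proofs are the same. We write:
\begin{itemize}
\item $\Gamma_K$ for the absolute Galois group of $K$, $\Gamma_v$ for a decomposition group at $v$, and $\G_v$ for the maximal pro-$p$ quotient of $\Gamma_v$;
\item $B_{S'}\subseteq K^\times/K^{\times p}=H^1(K,\mu_p)$ for the finite group of classes that are locally trivial on $S'$ and have valuation divisible by $p$ outside $S'\cup T$;
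\item $\Sh_{S'}$ for the kernel of $H^2(G_{S'}^T)\to\prod_{v\in S'}H^2(\G_v)$.
\end{itemize}

\subsection{Classical results}\label{classical}
For the facts in this subsection, see \cite[Chapters 10 and 11]{Koch} and \cite[Chapter X, \S7]{NSW}. If $\zeta_p\notin K_v$, then $\G_v$ is free. If $\q$ is tame, then $\G_\q=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^{\Nm\q}\rangle$, where $\tau$ is any generator of inertia and $\sigma$ is any lift of Frobenius.

Let $p$ be odd. Two characters of $\G_\q$, for $\q$ tame, have zero cup product exactly when they are linearly dependent. The formulas of Shafarevich and Koch give
\begin{align}
\dim H^2(G_{S'}^T)&\leq\dim H^1(G_{S'}^T)-r&&\text{if }S'\neq\emptyset,\label{h2}\\
\dim H^1(G_{S'}^T)&=r+|\{v\in S':\zeta_p\in K_v\}|+\dim B_{S'}&&\text{if }\zeta_p\notin K.\label{h1}
\end{align}

We also need the explicit form of Koch's injection $\kappa_{S'}:\Sh_{S'}\hookrightarrow B_{S'}^\vee$. For a finite prime $v\notin S'$, call a function on $\Gamma_v$ \emph{admissible} if it factors through the unramified quotient and is moreover zero when $v\in T$. Let $z$ be a normalized cocycle representing $\alpha\in\Sh_{S'}$. For $v\notin S'$ we have $z|_{\Gamma_v}=du_v$ with $u_v$ admissible. So $z$ is locally trivial everywhere, and $z=du$ on $\Gamma_K$. Then
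\begin{equation}\label{kappa}
\kappa_{S'}(\alpha)(b)=\sum_{v\notin S'}\inv_v\big((u|_{\Gamma_v}-u_v)\cup b\big),\qquad b\in B_{S'}.
\end{equation}
This is independent of the choices, by the reciprocity law and because unramified characters are orthogonal to units.

Let us recall why $\kappa_{S'}$ is injective. If $\kappa_{S'}(\alpha)=0$, Poitou--Tate duality lets us change $u$ by a global character so that it is admissible at every $v\notin S'$. The lift of $\Gamma_K\to G_{S'}^T$ to the central extension $\alpha$ defined by $u$ then factors through $G_{S'}^T$, so $\alpha=0$. Formula \eqref{kappa} also shows that, for $\alpha\in\Sh_S$, the image under $\kappa_{S'}$ of the inflation of $\alpha$ is $\kappa_S(\alpha)|_{B_{S'}}$.

\subsection{Proof of Theorem \ref{A}}
The following lemma is the wreath product step of Kisilevsky and Sonn \cite[proof of Theorem 1]{KS}, with a splitting condition added.

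\begin{lemm}\label{split}
Let $\Delta$ be a finite quotient of $G_{S'}^T$, and let $M$ be a cyclic $R[\Delta]$-module. For infinitely many tame primes $\q$, the group $M\rtimes\Delta$ is a quotient of $G_{S'\cup\{\q\}}^T$.
\end{lemm}

\begin{proof}
We may assume that $M=R[\Delta]$. Write $\Delta=\Gal(L/K)$. Let $\Sigma$ be a finite $\Delta$-stable set of places of $L$ that generates the class group and contains the places above $T$ and the infinite places. Let $\mathcal E$ be the group of $\Sigma$-units. The id\`ele class group of $L$ is
$$\Big(\prod_{v\in\Sigma}L_v^\times\times\prod_{v\notin\Sigma}\mathcal O_v^\times\Big)\Big/\mathcal E.$$
Take $\q\notin S'\cup S_p$, not below $\Sigma$, and totally split in $L(\mu_{p^m},\mathcal E^{1/p^m})$. Fix a prime $\mathfrak Q\mid\q$ of $L$. The $p^m$-th power residue symbol $\mathcal O_{\mathfrak Q}^\times\twoheadrightarrow R$ is trivial on $\mathcal E$. So it defines a character $\lambda:\Gamma_L\to R$ that is totally ramified at $\mathfrak Q$, split at $\Sigma$, and unramified elsewhere.

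Induction gives a homomorphism $\Gamma_K\to R[\Delta]\rtimes\Delta$ over $\Delta$, whose coordinates on $\Gamma_L$ are the conjugates of $\lambda$. It factors through $G_{S'\cup\{\q\}}^T$. The inertia groups at the $|\Delta|$ conjugates of $\mathfrak Q$ map onto the $|\Delta|$ factors of $R[\Delta]$, so it is onto.
\end{proof}

By Lemmas \ref{block} and \ref{split}, if $U_J$ is a quotient of $G_{S'}^T$, then $n-|J|$ further primes suffice to obtain $\U_{n+1}(R)$. In particular,
\begin{equation}\label{step}
\nu(n+1,m)\leq\nu(n,m)+1.
\end{equation}

\subsubsection*{The two bounds}
Put $e=\min(d_m,\lceil n/2\rceil)$ and $J=\{1,3,\dots,2e-1\}$. Then $U_J\simeq R^e$ is a quotient of $G_S^T$. Hence $\nu(n,m)\leq n-e=\max(n-d_m,\lfloor n/2\rfloor)$.

Conversely, suppose that $G_{S\cup N}^T$ surjects onto $\U_{n+1}(R)$, hence onto $R^n$, and that $|N|\leq n$. The inertia groups at $N$ have cyclic images in $R^n$. The quotient of $R^n$ by these images is a quotient of $G_S^T$, and it surjects onto $R^{n-|N|}$. So $|N|\geq n-d_m$.

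\subsubsection*{Sharpness}
If $G_S^T$ is free, its rank is $d_m$, and it surjects onto $U_J$ for $J=\{1,\dots,\min(n,d_m)\}$. This proves $(i)$.

For $(ii)$, attach to each pair of vectors of $\F_p^d$ its own prime $q\equiv1\pmod p$, together with a homomorphism $\G_q\to\F_p^d$ whose image contains the pair. By the Grunwald--Wang theorem, these maps are the restrictions of one homomorphism $\Gamma_\Q\to\F_p^d$, which is necessarily onto. Let $S$ consist of the chosen primes and the ramified ones. Choose $T$ so that its Frobenius elements generate the kernel of $G_S/\Frat(G_S)\to\F_p^d$. Then $G_S^T/\Frat(G_S^T)=\F_p^d$.

Only the case $n\leq2d-2$ needs proof. Let $\rho:G_{S\cup N}^T\twoheadrightarrow\U_{n+1}$ have superdiagonal $(\chi_i)$. Let $Q$ be the quotient of $\F_p^n$ by the images of inertia at $N$, and put $e=\dim Q\geq n-|N|$. Since $Q$ is a quotient of $\F_p^d$, every pair in $Q^2$ is the image of a pair $(g,g')$ of elements of $\G_q$, for one of the chosen primes $q$. The restrictions of $\chi_i$ and $\chi_{i+1}$ to $\G_q$ have zero cup product. So consecutive terms of the sequence $z_i=(\chi_i(g),\chi_i(g'))\in\F_p^2$ are linearly dependent. This sequence determines the pair in $Q^2$.

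We count such sequences. Fix the set of indices $i$ with $z_i\neq0$. A maximal run of $l$ nonzero terms can be filled in at most $p^{l+1}$ ways. Runs are separated by zeros, so the numbers $l+1$ add up to at most $n+1$. Therefore
$$p^{2e}\leq2^np^{n+1}<p^{n+2}.$$
Hence $e\leq\lceil n/2\rceil$ and $|N|\geq\lfloor n/2\rfloor$. \qed

\subsection{Embedding problems with one new prime}
In this subsection $\zeta_p\notin K$, so $p$ is odd. We correct local behaviour by auxiliary primes, following Scholz, Reichardt and Neukirch \cite{Neukirch}. For $M=\F_p$, a version of the next lemma appears in \cite[\S1]{MMRT}. What matters here is that one prime suffices for any cyclic module.

\begin{lemm}\label{oneprime}
Let $F/K$ be a finite Galois $p$-extension, and let $M$ be a finite $(\Z/p^k)[\Gal(F/K)]$-module. Put $F'=F(\mu_{p^k})$ and $M'=\Hom(M,\mu_{p^k})$.
\begin{enumerate}
\item[$(i)$] The maps $H^1(K,M')\to H^1(F',M')$ and $H^2(K,M)\to\prod_vH^2(K_v,M)$ are injective.
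\item[$(ii)$] Suppose that $x$ generates $M$ as a module, and let $g\in\Gamma_K$ act trivially on $M$ and on $\mu_{p^k}$. Let $\Sigma$ be a finite set of places containing the infinite places, $S_p$, and the primes ramified in $F$. Let $c_v\in H^1(K_v,M)$ for $v\in\Sigma$. Then, for infinitely many primes $\q\notin\Sigma$ and a suitable choice of $\Gamma_\q$, the Frobenius at $\q$ acts as $g$ on $F'$, and there is a class $c\in H^1(K,M)$ such that:
\begin{itemize}
\item $c$ restricts to $c_v$ for $v\in\Sigma$, and is unramified outside $\Sigma\cup\{\q\}$;
\item the homomorphism $c|_{\Gamma_\q}$ maps the inertia group onto $\langle x\rangle$.
\end{itemize}
In particular $\Nm\q\equiv1\pmod{p^k}$.
\end{enumerate}
\end{lemm}

\begin{proof}
$(i)$ Since $\zeta_p\notin K$, the group $\Gal(F'/K)$ has a nontrivial element of order prime to $p$. This element is central, and acts on $M'$ by a scalar not congruent to $1$ modulo $p$. So $H^1(\Gal(F'/K),M')=0$, which gives the first claim. By Chebotarev's theorem, a class in $H^1(K,M')$ that is locally trivial almost everywhere is therefore zero. The second claim follows by Poitou--Tate duality.

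$(ii)$ Let $Y\subseteq H^1(K,M')$ be the finite group of classes unramified outside $\Sigma$. Define $f\in Y^\vee$ by $f(b)=-\sum_{v\in\Sigma}\inv_v(c_v\cup b)$. Fix an isomorphism $\iota:\mu_{p^k}\to p^{-k}\Z/\Z$. For $\gamma\in\Gamma_K$ acting trivially on $M'$, define $e_\gamma\in Y^\vee$ by $e_\gamma(b)=\iota(b(\gamma)(x))$. This is additive in $\gamma$.

We claim that $\gamma\mapsto e_\gamma$ maps $\Gamma_{F'}$ onto $Y^\vee$. Let $b\in Y$ be killed by all these $e_\gamma$. The annihilator in $M$ of the submodule $b(\Gamma_{F'})\subseteq M'$ is a submodule containing $x$, so it is $M$. Thus $b|_{\Gamma_{F'}}=0$, and $b=0$ by $(i)$. This proves the claim.

Choose $\gamma\in g\Gamma_{F'}$ with $e_\gamma=f$. Take $\q$ and $\Gamma_\q$ such that Frobenius acts as $\gamma$ on the finite extension of $F'$ cut out by $Y$. By local duality, there is a totally ramified character $\lambda:\Gamma_\q\to\Z/p^k$ with $\inv_\q(\lambda\cup b')=\iota(b'(\mathrm{Frob}_\q))$ for every unramified $b'\in H^1(K_\q,\mu_{p^k})$. Put $c_\q=\lambda x$. Then $\inv_\q(c_\q\cup b)=f(b)$ for $b\in Y$, so the family $(c_v)_{v\in\Sigma\cup\{\q\}}$ is orthogonal to $Y$.

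Let $Y'\subseteq H^1(K,M')$ be the group of classes unramified outside $\Sigma\cup\{\q\}$. The quotient $Y'/Y$ embeds in the dual of $H^1_{\rm ur}(K_\q,M)$. So, after we add an unramified class to $c_\q$, the family is orthogonal to $Y'$. The Poitou--Tate sequence for $\Sigma\cup\{\q\}$ now provides $c$.
\end{proof}

\begin{prop}\label{tower}
Assume {\rm(H)}, and let $U$, $W_k$, $y_k$ and $\ell$ be as in Proposition \ref{dyadic}. Every surjection $G_S^T\to U/W_1$ lifts to a surjection $G_{S\cup N}^T\to U$, for some set $N$ of $\ell$ tame primes.
\end{prop}

\begin{proof}
We construct successive lifts $\rho_k:G_{S\cup N_k}^T\twoheadrightarrow U/W_k$, with $|N_k|=k-1$, such that $\rho_k|_{\Gamma_v}$ lifts to $U$ for each $v\in N_k$. These local lifts are the local plans of \cite{MMRT}. We start from the given map and $N_1=\emptyset$.

Suppose that $\rho_k$ is constructed. It has a local lift $\widetilde\rho_v:\Gamma_v\to U$ at every place. Indeed $\G_v$ is free for $v\in S$, by (H). For $v\notin S\cup N_k$ we take $\widetilde\rho_v$ unramified, and trivial if $v\in T$. Put $M=W_k/W_{k+1}$. By Lemma \ref{oneprime}$(i)$, the map $\rho_k$ lifts to some $\rho':\Gamma_K\to U/W_{k+1}$.

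Let $\Sigma$ contain $S\cup T\cup N_k\cup S_p$, the infinite places, and the primes ramified in $\rho'$. For $v\in\Sigma$, let $c_v$ be the class of the $M$-valued cocycle $\gamma\mapsto\widetilde\rho_v(\gamma)\rho'(\gamma)^{-1}$. Apply Lemma \ref{oneprime}$(ii)$ to the field cut out by $\rho_k$, with $g=1$, with $x$ the class of $y_k$, and with the exponent of $U$ as the power of $p$. We get a prime $\q$ and a cocycle $c$. Put $\rho_{k+1}=c\rho'$ and $N_{k+1}=N_k\cup\{\q\}$.

At each $v\in\Sigma$, the map $\rho_{k+1}$ is conjugate to the reduction of $\widetilde\rho_v$. So it factors through $G_{S\cup N_{k+1}}^T$, and it lifts to $U$ locally on $N_k$. It sends $\Gamma_\q$ into $M$, and some generator $\tau$ of the inertia subgroup of $\G_\q$ to the class of $y_k$. By Proposition \ref{dyadic}$(a)$, it is onto. By $(b)$, the image of a Frobenius lift $\sigma$ has a representative $z\in U$ commuting with $y_k$. As $y_k^{\Nm\q}=y_k$, the assignment $(\sigma,\tau)\mapsto(z,y_k)$ is a local lift at $\q$.
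\end{proof}

\subsection{Proof of Theorem \ref{B}}

\subsubsection*{Parts $(i)$ and $(iii)$}
Put $\phi(n)=n-\lfloor\log_2n\rfloor$. If $\phi(n)\leq d_m$, Proposition \ref{tower} with $\epsilon=0$ gives $\nu(n,m)\leq\lfloor\log_2n\rfloor$. Suppose that $\phi(n)>d_m\geq1$. Since $\phi(1)=1$ and $\phi$ increases by steps of at most $1$, there is $n_0<n$ with $\phi(n_0)=d_m$. Then $\nu(n_0,m)\leq n_0-d_m$, and \eqref{step} gives $\nu(n,m)\leq n-d_m$. The case $d_m=0$ is covered by Theorem \ref{A}. This proves $(i)$.

For $(iii)$, take $m=1$ and $\epsilon=1$. As the cup products vanish, $(\chi_i)$ is the superdiagonal of a homomorphism $G_S^T\to U/U^{(3)}$. It is onto, because the $\chi_i$ are independent. Since $U^{(3)}\subseteq W_1\subseteq U^{(2)}$, we may project it to $U/W_1$ without losing the superdiagonal. Proposition \ref{tower} completes the proof.

\subsubsection*{Part $(ii)$}
For $r\leq2$, the bound follows from Theorem \ref{A}. Let $r\geq3$. By \eqref{step}, and since $\U_n$ is a quotient of $\U_{n+1}$, it suffices to find one tame prime $\q$ such that $G=G_{S\cup\{\q\}}^T$ surjects onto $\U_{r+2}$.

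Put $H=H^1(G_S^T)$ and $t=\dim B_S$, so that $\dim H=r+t$ by \eqref{h1}. Fix $k$ with $p^k\geq r$. As $K(\mu_{p^k})/K$ is cyclic, some $g\in\Gamma_K$ fixes $\mu_{p^k}$ and is not killed by all of $H$. The space $X=\{\eta\in H:\eta(g)=0\}$ has dimension $t+r-1$. By (H) we have $\Sh_S=H^2(G_S^T)$. Apply Lemma \ref{walk} to $Y=B_S^\vee$ and $\beta(\eta,\eta')=\kappa_S(\eta\cup\eta')$. We obtain a linear map $A:X\to B_S^\vee$ and points $\eta_1,\dots,\eta_{r-1}$.

\smallskip
\emph{Step 1. We realize $A$ as the cup product with a new character.} Let $M=\F_p\oplus X^\vee$, with the action $\gamma(a,\xi)=(a,\xi+a\,\mathrm{ev}_\gamma)$, where $\mathrm{ev}_\gamma(\eta)=\eta(\gamma)$. This module is generated by $x=(1,0)$, and $g$ acts trivially on it. An $M$-valued cocycle is a pair $(\psi,w)$, where $\psi$ is a character and the cochains $w_\eta=w(\cdot)(\eta)$ satisfy $dw_\eta=-\eta\cup\psi$ for $\eta\in X$.

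The group $B_S$ injects into the product of finitely many $K_v^\times/K_v^{\times p}$ with $v\notin S\cup T$. By local duality, there are homomorphisms $f_v:\Gamma_v\to X^\vee$, zero except at these primes, such that
$$\sum_v\inv_v(f_{v,\eta}\cup b)=A(\eta)(b)\qquad(\eta\in X,\ b\in B_S),$$
where $f_{v,\eta}=f_v(\cdot)(\eta)$. Apply Lemma \ref{oneprime}$(ii)$ to the field $F$ cut out by $H$, with $c_v=(0,f_v)$ and with $\Sigma$ containing $S\cup T$ and these primes. We obtain $\q$ and a cocycle $(\psi,w)$.

For $v\notin S\cup\{\q\}$, the local cocycle $(\psi,w)|_{\Gamma_v}-(0,f_v)$ has unramified class, and trivial class if $v\in T$. The action on $M$ is likewise unramified at $v$, and trivial if $v\in T$. So this cocycle is admissible in the sense of \S\ref{classical}. Hence $\psi\in H^1(G)$, and $\psi$ is ramified at $\q$. Now \eqref{h1} forces $B_{S\cup\{\q\}}=B_S$ and $H^1(G)=H\oplus\F_p\psi$. Since Frobenius at $\q$ acts as $g$ on $F$, the map $H^1(G)\to H^1(\G_\q)$ is onto, with kernel $X$.

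Write $\Sh$ and $\kappa$ for $\Sh_{S\cup\{\q\}}$ and $\kappa_{S\cup\{\q\}}$. By (H), $\Sh$ is the kernel of $H^2(G)\to H^2(\G_\q)$, so it contains $H^1(G)\cup X$. The cocycle $-\eta\cup\psi$ represents the class $\psi\cup\eta$. Formula \eqref{kappa}, with $u=w_\eta$ and $u_v=w_\eta|_{\Gamma_v}-f_{v,\eta}$, gives
$$\kappa(\psi\cup\eta)=A(\eta)\qquad(\eta\in X).$$

\emph{Step 2. We choose the superdiagonal.} For $i\leq r-1$ put $\chi_i=\psi+\eta_i$. These characters are linearly independent, and $\kappa(\chi_i\cup\eta)=A_{\eta_i}(\eta)$ for $\eta\in X$. Since $\kappa$ is injective and $A_{\eta_i}$ is onto, we get $\chi_i\cup X=\Sh$ and $\dim\Sh=t$. Moreover $\chi_i\cup\chi_{i+1}=\chi_i\cup(\eta_{i+1}-\eta_i)=0$ for $i<r-1$.

The kernel of $\chi_{r-1}\cup\cdot$ on $X$ has dimension $r-1$, whereas the span of $\chi_1,\dots,\chi_{r-1}$ meets $X$ in dimension $r-2$. Choose $\chi_r$ in this kernel and outside this span. Since $\chi_r\cup H^1(G)\subseteq\Sh$, the kernel of $\chi_r\cup\cdot$ on $H^1(G)$ has dimension at least $r+1$. Choose $\chi_{r+1}$ in it, independent of $\chi_1,\dots,\chi_r$.

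\smallskip
\emph{Step 3. We lift.} On $\G_\q$ we have $\chi_1=\dots=\chi_{r-1}=\psi$ and $\chi_r=0$. As $\Nm\q\equiv1\pmod{p^k}$, the restriction of $\psi$ lifts to $\widetilde\psi:\G_\q\to\Z/p^k$. The unipotent Jordan block $J_r$ of size $r$ satisfies $J_r^{p^k}=1$. So the block diagonal homomorphism
$$\gamma\longmapsto J_r^{\widetilde\psi(\gamma)}\oplus\begin{pmatrix}1&\chi_{r+1}(\gamma)\\0&1\end{pmatrix}$$
shows that $\langle\chi_1,\dots,\chi_{r+1}\rangle$ vanishes on $\G_\q$. By Lemma \ref{lifting} it vanishes on $G$. As the $\chi_i$ are independent, $G$ surjects onto $\U_{r+2}$. \qed

\subsection{Proof of Theorem \ref{C}}
We begin with a statement about a single set $N$.

\begin{prop}\label{onerelation}
Let $p$ be odd, and assume that $G_S^{T,ab}\simeq\Z_p^r$ with $r\geq1$. Let $N$ be a finite set of tame primes outside $S\cup T$. Suppose that their Frobenius elements in $G_S^T/\Frat(G_S^T)$ satisfy exactly one nontrivial linear relation, up to scalars. Suppose also that this relation involves a prime at which $v_p(\Nm\q-1)$ takes its least value on $N$. Then $G=G_{S\cup N}^T$ does not have the strong Massey vanishing property.
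\end{prop}

\begin{proof}
Put $s=|N|$ and $a_\q=v_p(\Nm\q-1)$. By class field theory \cite[\S2.5]{HLM}, the hypothesis gives
$$G^{ab}\simeq\Z_p^r\times\prod_{\q\in N}\Z/p^{a_\q},$$
where the finite factors are the inertia groups. Consider the obstruction in $H^2(G)$ to lifting the projection $G\to\Z/p^{a_\q}$ to $\Z/p^{a_\q+1}$. It is nonzero on $\G_\q$, because inertia has order $p^{a_\q}$ in $\G_\q^{ab}$. It is zero at the other primes of $N$, where the projection is unramified. So the map
$$H^2(G)\longrightarrow\bigoplus_{\q\in N}H^2(\G_\q)\simeq\F_p^s$$
is onto. By \eqref{h2}, it is bijective.

In $G/\Frat(G)$, the $\tau_\q$ form a basis of the kernel of the map to $G_S^T/\Frat(G_S^T)$. So the $2s$ elements $\sigma_\q,\tau_\q$ satisfy a single relation $\sum_\q(\alpha_\q\sigma_\q+\beta_\q\tau_\q)=0$, where $(\alpha_\q)$ is the given relation. If $\alpha_\q\neq0$, multiply $\sigma_\q$ by a power of $\tau_\q$ so as to make $\beta_\q=0$, and put $(x_\q,x'_\q)=(\tau_\q,\sigma_\q)$. If $\alpha_\q=0$, put $(x_\q,x'_\q)=(\sigma_\q,\tau_\q)$.

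The relation now involves only the $x'_\q$, and conditions $(b)$ and $(c)$ of Proposition \ref{criterion} hold. The $x_\q$ are independent in the quotient of $G/\Frat(G)$ by the $x'_\q$, and we complete them to a basis of that quotient. The characters that kill all the $x'_\q$ restrict to a line of $H^1(\G_\q)$ for each $\q\in N$. Their cup products therefore vanish locally, and hence in $H^2(G)$. So $(a)$ holds as well, and Proposition \ref{criterion} applies.
\end{proof}

\subsubsection*{Part $(i)$}
If $N$ is primitive, so is each $N'\subseteq N$, and $G_{S\cup N'}^T$ has the strong Massey vanishing property by the theorem of \cite[\S2.5]{HLM} recalled in the introduction. Otherwise, let $N'\subseteq N$ be a minimal nonprimitive subset. Its Frobenius elements satisfy exactly one relation, and this relation involves all of them. So Proposition \ref{onerelation} applies to $N'$.

\subsubsection*{Part $(ii)$}
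Put $t=\dim B_S$. The $\Z_p$-module $G_S^{T,ab}$ has rank at least $r$, has torsion, and has $r+t$ generators by \eqref{h1}. So $t\geq1$. Let $F$ be the field cut out by $H^1(G_S^T)$. By Lemma \ref{oneprime}$(i)$ for $M=\F_p$ and Kummer theory,
$$\Gal\big(F(\zeta_p,B_S^{1/p})/K(\zeta_p)\big)\simeq\Gal(F/K)\times B_S^\vee .$$
Choose $t$ elements of this group whose first components are independent and whose second components form a basis. Chebotarev's theorem then gives infinitely many primitive sets $N$ of $t$ tame primes with $B_{S\cup N}=0$.

Let $G=G_{S\cup N}^T$ for such an $N$. By \eqref{h1}, $H^1(G)=H^1(G_S^T)$, so all classes in $H^1(G)$ are unramified at $N$. Their cup products thus lie in $\Sh_{S\cup N}$, which is zero. Suppose that $G$ has the strong Massey vanishing property. Then $G$ is free by Lemma \ref{zerocup}. Tame inertia groups have finite image in the torsion-free group $G^{ab}$, hence trivial image. So $G^{ab}=G_S^{T,ab}$, which has torsion. This is a contradiction. \qed

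\begin{exem}
Take $K=\Q$, $p=3$, $S=\{3\}$ and $T=\emptyset$. Then $G_S\simeq\Z_3$, and a tame prime $q$ is primitive exactly when $q\not\equiv1\pmod9$. The groups $G_{\{3,7\}}$ and $G_{\{3,13\}}$ have the strong Massey vanishing property. By Proposition \ref{onerelation}, the groups $G_{\{3,7,13\}}$ and $G_{\{3,19\}}$ do not. Nevertheless, by Theorem \ref{A}, exactly $n-1$ tame primes are needed besides $3$ to realize $\U_{n+1}(\Z/3^m)$ over $\Q$, for all $n$ and $m$.
\end{exem}

\end{document}
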